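\documentclass[12pt,oneside]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ff}{\mathbf f}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\LARGE Asymptotically sharp multiplicity lemmas\\[4pt] for Riemann--Schwarz triangle groups.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{15pt}

\noindent{\footnotesize{\bf Abstract.} Let $Y_0,Y_1,Y_2$ be the quasi-modular forms attached to a cocompact triangle group, eleven groups being excepted. We prove that, at any given point, the largest order of vanishing of a polynomial in $t,e^t,Y_0,Y_1,Y_2$ with prescribed partial degrees is asymptotic to the number of monomials, as soon as the degree in $e^t$ tends to infinity. This gives the best leading constant in a multiplicity lemma of Pellarin. The proof is $\ell$-adic.}

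\section{Introduction.}

Nesterenko's theorem \cite{Nes} on the values of the Eisenstein series $E_2,E_4,E_6$ rests on a multiplicity lemma: a non-zero polynomial of degree $N$ in $q$, $E_2(q)$, $E_4(q)$, $E_6(q)$ vanishes at $q=0$ to order $O(N^4)$. Pellarin \cite{Pel} carried this lemma over to cocompact triangle groups. The exponents in these lemmas are best possible. Our subject is the constant.

Let $\alpha,\beta,\gamma$ be rational numbers with
\[0<\alpha<\beta<\gamma<1,\qquad \alpha+\beta<\gamma,\]
and put $\vartheta_0=1-\gamma$, $\vartheta_1=\gamma-\alpha-\beta$, $\vartheta_\infty=\beta-\alpha$. Let $t$ be the quotient of any two independent solutions of
\begin{equation}\label{hyp}
z(1-z)V''+(\gamma-(\alpha+\beta+1)z)V'-\alpha\beta V=0.
\end{equation}
It maps the upper half-plane onto a hyperbolic triangle with angles $\pi\vartheta_j$. Writing $z(t)$ for the inverse function, and a dot for $\partial=d/dt$, put
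\[Y_0=\frac{\ddot z}{2\dot z},\qquad Y_1=Y_0-\frac{\dot z}{z},\qquad Y_2=Y_0-\frac{\dot z}{z-1}.\]
Up to a constant factor, these are the functions of \cite{Pel}.

A {\em point} $\xi$ will mean a finite value of a branch of $t$ at some $z_*\in\PP_1(\CC)$, together with that branch. It is a {\em vertex} if $z_*\in\{0,1,\infty\}$. At a vertex let $k$ be the numerator of $\vartheta_{z_*}$; elsewhere let $k=1$. The $Y_i$ are Laurent series in $(t-\xi)^{1/k}$, and we normalize orders by $\ord_\xi(t-\xi)=1$. The cocompact triangle groups are the case in which the three numbers $1/\vartheta_j$ are integers. The $Y_i$ are then meromorphic on a disc, and $k=1$ at every point.

Throughout, $P\in\CC[X_1,\dots,X_5]$ is non-zero, $\deg_{X_i}P\le d_i$, and
\[F=P(t,e^t,Y_0,Y_1,Y_2),\qquad D=\prod_{i=1}^5(d_i+1).\]

\begin{Theorem}[Pellarin]\label{thP}
Suppose that $1/\alpha,1/\beta,1/\gamma$ are integers. There is a constant $c_1=c_1(\alpha,\beta,\gamma)$ such that $\ord_\xi F\le c_1M_1M_2^4$, where
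\[M_1=\min(d_1,d_2)+1,\qquad M_2=\max(d_1,d_2)+\max(d_3,d_4,d_5).\]
\end{Theorem}

The strongest later estimates known to us are those of Binyamini \cite{Bin}. Away from the vertices, they give $\ord_\xi F\le N^5+O(N^4)$ in total degree $N$. His theorem on Newton polytopes also leads quickly to the following refinement, which we shall need (see \S\ref{secunif}).

\begin{Proposition}\label{unif}
There is a constant $c_2=c_2(\alpha,\beta,\gamma)$ such that $\ord_\xi F\le c_2D$ at every point $\xi$.
\end{Proposition}

More recently, Binyamini and Salant \cite{BS} have extended Nesterenko's estimates to the number of zeros in a compact set, with unspecified constants. In the opposite direction, linear algebra gives a polynomial with
\[\ord_\xi F\ge (D-1)/k-d_3-d_4-d_5,\]
and, in total degree $N$, one with $\ord_\xi F\ge N^5/(120k)-O(N)$. A factor $5!$ thus separates the two sides. It is the ratio between a B\'ezout number and a number of monomials, and all the proofs just mentioned go through B\'ezout's theorem.

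We show that the lower bounds are the true ones. Let $q_0$ be the least common denominator of $\alpha,\beta,\gamma$, and let $\{\cdot\}$ denote the fractional part. Our hypothesis is:

\medskip
\noindent{\bf (U)} {\em For some integer $h$ prime to $q_0$, exactly one of $\{h\alpha\}$, $\{h\beta\}$ is smaller than $\{h\gamma\}$.}
\medskip

\noindent It holds for all cocompact triangle groups but eleven, and for all but finitely many of the triples in Theorem \ref{thP} (see \S\ref{secU}).

\begin{Theorem}\label{main}
Assume {\rm (U)}. For every point $\xi$ there is a constant $c_3$, independent of $P$ and of the degrees, with the following properties.

{\rm (a)} If $k=1$, then for all $d_1,\dots,d_5\ge0$,
\[\ord_\xi F\le\Bigl(1+\frac{c_3}{(d_2+1)^{1/480}}\Bigr)\prod_{i=1}^5(d_i+1).\]

{\rm (b)} For any $k$, if $P$ has total degree at most $N$, with $N\ge1$, then
\[\ord_\xi F\le\frac{N^5}{120\,k}\,(1+c_3N^{-1/40}).\]
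If moreover $P$ does not involve $X_1$, then
\[\ord_\xi F\le\frac{N^4}{24\,k}\,(1+c_3N^{-1/40}).\]
\end{Theorem}

By linear algebra, the three leading constants are best possible. In (a), no relation between the degrees is assumed. If $d_2\to\infty$ with the other four degrees fixed, (a) is a functional Roth--Schmidt theorem of the kind proved by Osgood \cite{Osg}; here the other degrees may grow at any rate.

Three questions are left open. We do not treat the parameters excluded by (U). We do not prove that $c_3$ is independent of $\xi$, as $c_2$ is. Finally, when $d_2$ stays bounded we obtain nothing beyond Proposition \ref{unif}.

The main step applies to more general supports. A {\em lower set} is a subset of $\NN^5$ which is stable under decreasing coordinates.

\begin{Proposition}\label{lower}
Assume {\rm (U)} and fix a point $\xi$. Let $A_0\subset\prod_i[0,d_i]$ be a lower set containing the support of $P$. Suppose that $n_0=D/(d_2+1)$ satisfies $n_0\ge(d_2+1)^{1/4}$, and put
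\[\eta=\frac1{d_2+1}+n_0^{-1/20}+\frac{k-1}{1+\min(d_3,d_4,d_5)}.\]
Then $k\ord_\xi F\le|A_0|+c_4\eta^{1/6}D$, with $c_4$ independent of $P$, $A_0$ and the $d_i$.
\end{Proposition}

\subsection{Plan of the paper and outline of the proofs.}

In Section \ref{sec2} we prove Proposition \ref{unif} and study the arithmetic of the local expansions. Condition (U) provides an arithmetic progression of primes $\ell$ at which the $\ell$-curvature of (\ref{hyp}) vanishes; this criterion is due to Katz \cite{Kat}. At these primes the $Y_i$ converge $\ell$-adically on a larger disc than $e^t$.

In Section \ref{sec3} we work on a circle between the two radii. There the powers of $e^t$ can be separated from one another with little loss. We also show that the derivatives which dominate on a space of monomials have orders hardly exceeding its dimension. The use of generic $\ell$-adic points is in the spirit of Dwork and Robba \cite{DR}. Lemma \ref{closed} is an analogue of the $p$-adic criterion for order sequences of St\"ohr and Voloch \cite{SV}. Enlarging a space of monomials slightly, so as to absorb multipliers, is a device familiar from Steinmetz \cite{Ste}.

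In Section \ref{sec4} the product formula selects a prime. We obtain a generalized Wronskian which is almost as large on the circle as the trivial bound allows. By Schwarz's lemma its order at $\xi$ is $o(D^2)$. A polynomial exceeding the expected order by a fixed fraction of $D$ would, together with its multiples, make this order $\gg D^2$. A separate argument modulo $\ell$ covers the range $n_0<(d_2+1)^{1/4}$.

\section{The differential system.}\label{sec2}

Multiplying the solutions of (\ref{hyp}) by $z^{\gamma/2}(1-z)^{(1-\vartheta_1)/2}$ gives those of
\begin{equation}\label{normal}
U''+I(z)U=0,\qquad 4I=\frac{1-\vartheta_0^2}{z^2}+\frac{1-\vartheta_1^2}{(z-1)^2}+\frac{\vartheta_0^2+\vartheta_1^2-\vartheta_\infty^2-1}{z(z-1)}.
\end{equation}
Write $t=u_1/u_0$, where $u_0,u_1$ solve (\ref{normal}) and $u_0u_1'-u_0'u_1=1$. Then $\dot z=u_0^2$ and $Y_0=u_0u_0'$. As in \cite[Lemme 1]{Pel}, differentiation gives Halphen's system
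\begin{equation}\label{halphen}
\dot Y_i=Y_i^2-\Lambda\qquad(i=0,1,2),
\end{equation}
where $\Lambda=\dot z^2I(z)$ is a quadratic form in $Y_0-Y_1$ and $Y_0-Y_2$.

\begin{Lemma}\label{indep}
For every solution of (\ref{halphen}) with distinct initial values, the functions $t,e^t,Y_0,Y_1,Y_2$ are algebraically independent over $\CC$.
\end{Lemma}

\pf The initial values determine values of $z\ne0,1$, of $u_0^2\ne0$ and of $u_0u_0'$. So the solution comes from a quotient $t=u_1/u_0$ as above. The projective monodromy group contains non-trivial rotations about the three vertices of a hyperbolic triangle. It is therefore non-elementary, hence Zariski dense, and the differential Galois group of (\ref{normal}) is ${\rm SL}_2(\CC)$. Thus ${\cal K}=\CC(z,u_0,u_0',u_1)$ has transcendence degree $4$. It is algebraic over $\CC(t,Y_0,Y_1,Y_2)$.

If $e^t$ were algebraic of degree $m$ over ${\cal K}$, its norm $r$ would satisfy $r'/r=mt'$. Applying the diagonal elements of the Galois group, we would get $e^{\lambda t}\in{\cal K}$ for all $\lambda\in\CC$. This is impossible in finite transcendence degree.\eop

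\subsection{Local expansions.}\label{seclocal}

The substitution $X_1\mapsto X_1+\xi$, $X_2\mapsto e^\xi X_2$ preserves the polynomials supported in a given lower set. So we assume from now on that $\xi=0$. We put $x=t^{1/k}$, $\ord=\ord_0$, and $\ff=(t,e^t,Y_0,Y_1,Y_2)$.

Away from the vertices put $y=z-z_*$. At a vertex write $\vartheta=\vartheta_{z_*}=k/g$ in lowest terms, and let $y^g$ be $z$, $1-z$ or $1/z$, according as $z_*=0,1,\infty$. Equation (\ref{normal}) has solutions $y^sv_0$, $y^sv_1$, where $s\in\QQ$ and $v_0=1+\cdots$, $v_1=y^k+\cdots$ are power series. Their coefficients lie in ${\cal R}=\QQ$ at a vertex, and in ${\cal R}=\QQ[z_*,1/z_*,1/(z_*-1)]$ elsewhere. We have
\begin{equation}\label{tloc}
t=\frac{\lambda^kv_1}{v_0+\mu v_1},\qquad x=\lambda y+\cdots,
\end{equation}
for some $\lambda\in\CC^\times$, $\mu\in\CC$. Hence $Y_i\in{\cal R}[\lambda^{\pm1},\mu]((x))$.

At a vertex, $y^g$ has order $1/\vartheta$. It follows that each $Y_i$ has lowest term $(\pm1/\vartheta-1)/(2t)\neq0$. Moreover one difference $\psi=Y_i-Y_j$ has order
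\begin{equation}\label{psi}
\ord\psi=(g-k)/k;
\end{equation}
it is $Y_0-Y_2$, $Y_0-Y_1$ or $Y_1-Y_2$, according as $z_*=0,1,\infty$. At every point, $\ord Y_i\ge-1$.

\subsection{Proof of Proposition \ref{unif}.}\label{secunif}

We use the following result \cite[Theorem 1]{Bin}. {\em Consider a polynomial vector field on $\CC^n$, and a smooth germ of invariant curve at a point of $(\CC^\times)^n$, not contained in the singular locus. Suppose that every proper invariant subvariety lies in the zero set of a polynomial of order at most $\chi$ along the curve. Then a non-zero polynomial with Newton polytope ${\cal N}$ has order at most $n!\,(3+\chi)\operatorname{vol}({\cal N}+{\cal N}_0)$ along the curve, where the polytope ${\cal N}_0$ depends only on the vector field.}

A translation by an element of $\{0,1\}^n$ moves any point into the torus and preserves partial degrees. So at any point of $\CC^n$ the order is at most $C(3+\chi)\prod(d_i+1)$, with $C$ depending only on the vector field.

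Away from the vertices, apply this to the trajectory $\ff$. By Lemma \ref{indep}, no proper invariant subvariety contains $\ff(0)$, and we may take $\chi=0$.

At a vertex use the coordinates $x$, $q=e^t$ and $Z_i=1/Y_i$. The curve is smooth, being parametrized by $x$, and $x^{k-1}(Z_0Z_1Z_2)^2\partial$ defines a polynomial vector field. By Lemma \ref{indep}, the polynomial
\[xqZ_0Z_1Z_2(Z_0-Z_1)(Z_0-Z_2)(Z_1-Z_2)\]
vanishes on every proper invariant subvariety. Its order along the curve depends only on the angle. It remains to apply the estimate to
\[Z_0^{d_3}Z_1^{d_4}Z_2^{d_5}P(x^k,q,1/Z_0,1/Z_1,1/Z_2),\]
whose order in $x$ is at least $k\ord F$.\eop

\subsection{Arithmetic of the expansions.}

From now on we assume (U). Choose a ring homomorphism ${\cal R}[\lambda^{\pm1},\mu]\to\overline\QQ$. It turns our expansions into those at another point, for another quotient $t$, with the same $k$. The existence of a polynomial supported in a given set, with $\ord F$ at least a given number, is expressed by the vanishing of minors. It therefore survives the specialization. So in proving Theorem \ref{main} and Proposition \ref{lower} {\em we may assume that all the coefficients lie in a number field $K$.} The letters $C,c$ will denote positive constants, not always the same, which depend only on these fixed series.

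Let ${\cal P}$ be the set of primes $\ell$ with $h\ell\equiv1\pmod{q_0}$, where $h$ is as in (U). For a place $v\mid\ell$ of $K$ we normalize $|\ell|_v=1/\ell$. Call a series $ax^s(1+\sum_{j\ge1}a_jx^j)\in K((x))$ {\em admissible} if it has a positive radius of convergence at each place and if, for some $c$, all but finitely many finite places $v\mid\ell$ satisfy, for all $j$,
\begin{equation}\label{adm}
|a_j|_v\le\ell^{cj/\ell},\qquad\mbox{and}\qquad|a_j|_v\le\ell^{cj/\ell^2}\ \mbox{ if }\ell\in{\cal P}.
\end{equation}

\begin{Lemma}\label{lemadm}
The series $Y_0,Y_1,Y_2$ are admissible.
\end{Lemma}

\pf A fixed shift of the index $j$ in (\ref{adm}) only changes $c$ and the excluded places. The ultrametric inequality then shows that the admissible series form a differential field. It is stable under $k$-th roots of series $1+O(x)$, under composition and under reversion. By (\ref{tloc}), it suffices to treat $v_0,v_1\in K[[y]]$.

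Let $\Phi$ be their Wronskian matrix. For a long enough truncation $\Phi_0$ of $\Phi$, the matrix $\Psi=\Phi_0^{-1}\Phi$ is $1+O(y)$. Then $d^j\Psi/dy^j=\Theta_j\Psi$, with matrices $\Theta_j$ over $K(y)$ which are regular at $0$. Explicitly, $\Theta_j={\cal D}^j(1)$, where ${\cal D}\Theta=d\Theta/dy+\Theta\Theta_1$. For almost all $v$, all the $\Theta_j$ have $v$-integral Taylor coefficients. The $j$-th coefficient of $\Psi$ is $\Theta_j(0)/j!$. This gives the first bound in (\ref{adm}). Convergence at each place is Cauchy's theorem.

Now let $\ell\in{\cal P}$ be large. A polynomial $\sum c_jz^j$ solves (\ref{hyp}) modulo $\ell$ if
\[j(j-1+\gamma)c_j\equiv(j-1+\alpha)(j-1+\beta)c_{j-1}\quad\mbox{for all }j.\]
For fixed $r\in q_0^{-1}\ZZ$, the integers $j\equiv-r\pmod\ell$ satisfy $j/\ell\equiv hr+O(1/\ell)\pmod1$. By (U), the classes $0,1-\gamma$ alternate with the classes $-\alpha,-\beta$ around $\ZZ/\ell\ZZ$. Starting the recurrence at either of the former and stopping at the next of the latter, we get two polynomial solutions. Their orders are distinct modulo $\ell$, so their Wronskian is not zero. Thus (\ref{hyp}) has zero $\ell$-curvature.

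For large $\ell$, this property is preserved by multiplication by rational powers of rational functions, by the substitution $z=z(y)$, and by the change of basis $\Phi_0$. Hence ${\cal D}^\ell\equiv0\pmod\ell$, and $\ell^{\lfloor j/\ell\rfloor}$ divides $\Theta_j$. As the $\ell$-adic valuation of $j!$ is at most $\lfloor j/\ell\rfloor+2j/\ell^2$, the second bound follows.\eop

A {\em box} with {\em sides} $b_1,\dots,b_5\ge1$ is the set $B=\{a\in\NN^5:a_i<b_i\}$. Let $W_B$ be the Wronskian, for $\partial$, of the monomials $\ff^a$, $a\in B$. Let $w_B\in K^\times$ be its lowest coefficient.

\begin{Lemma}\label{height}
We have $|\ord W_B|\le C|B|^2$ and
\[\sum_{v\ {\rm finite}}\bigl|\log|w_B|_v\bigr|\le C|B|^2\log(2|B|).\]
\end{Lemma}

\pf The monomials have total degree less than $|B|$. By Proposition \ref{unif}, their span has a basis with distinct orders in $[-|B|,c_2|B|]$. The order of $W_B$ is the sum of these orders minus $\binom{|B|}2$. This proves the first assertion.

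Up to a power of $kt$ with exponent $O(|B|^2)$, the series $W_B$ is the determinant of the $(x\,d/dx)^m\ff^a$. Factor the lowest term of $\ff^a$ out of each column. Up to these factors, $w_B$ is the coefficient of $x^j$ in the remaining determinant, for some $j\le C|B|^2$. The first bound in (\ref{adm}) holds also for $e^t$. So $|w_B|_v\le\ell^{cj/\ell}$ outside a fixed finite set of places, in which we include the ramified ones. For $\ell>cj$ this forces $|w_B|_v\le1$. These places therefore contribute $O(|B|^2\log(2|B|))$ to the height of $w_B$. By Cauchy's inequalities, so does each of the remaining places. The product formula concludes the proof.\eop

\subsection{The scope of condition (U).}\label{secU}

This subsection is not used in the proofs. By the interlacing criterion of Beukers and Heckman \cite{BH}, (U) means that a Galois conjugate of the monodromy group preserves a definite Hermitian form. For a cocompact triangle group, this says that its quaternion algebra ramifies at a real place. Calegari and Chen \cite{CC} proved that exactly eleven groups fail to have this property.

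In general, (U) fails exactly when $(r_i)=(\alpha,\gamma-\alpha,-\beta,\beta-\gamma)$ satisfies $\sum\{hr_i\}=2$ for all $h$ prime to $q_0$. By \cite{Aok,AS}, with finitely many exceptions, such a quadruple is, modulo $1$ and up to order, one of
\[\begin{array}{ll}
(r,-r,s,-s),&(r,r+\frac12,-2r,\frac12),\\[3pt]
(r,r+\frac12,2r+\frac12,-4r),\quad&(r,r+\frac13,r+\frac23,-3r).
\end{array}\]
Suppose that $1/\gamma$ is an integer. The first type is excluded because no $\vartheta_j$ is an integer, and the second because $|r_i|<\gamma\le1/2$. The last two force $\gamma\in\{1/2,1/3\}$, and then $r_1+r_2=\gamma$ leaves finitely many $r$. So (U) fails for only finitely many of the triples in Theorem \ref{thP}.

\section{Stable subspaces.}\label{sec3}

In this section $\ell\in{\cal P}$ is large and $v$ is a place above $\ell$, chosen once for each $\ell$. The constants do not depend on $\ell$. Put
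\[\omega=\ell^{1/\ell},\qquad\rho=\omega^{1-\sqrt2},\qquad\rho'=\omega^{-1/4},\]
so that $\omega^{-1/2}<\rho<\rho'<1$. Let $L$ be the ring of series $u=\sum_{j\in\ZZ}c_jx^j$ over $K_v$ with $|c_j|_v\rho^{j/k}\to0$ as $|j|\to\infty$, and put $|u|=\max|c_j|_v\rho^{j/k}$. A non-zero series has a single largest term, so $L$ is a complete valued field. The series in $t=x^k$ form a subfield $L_0$. We write $|\cdot|'$ for the analogous norm at radius $\rho'$.

Since $\partial^mx^j=m!\binom{j/k}mx^jt^{-m}$, we have
\begin{equation}\label{der}
|\partial^mu|\le|m!|_v\,\rho^{-m}|u|\le\omega^{\ell-m/2}|u|.
\end{equation}
By Lemma \ref{lemadm}, the lowest term of each $Y_i$, and of each $Y_i-Y_j$, has a unit coefficient and is the largest term at both radii. In particular $|Y_i|,|Y_i|'\le\omega$.

Let ${\cal H}$ be the $L$-algebra of bounded sequences $\phi=(\phi_m)_{m\ge0}$ in $L$, with product $(\phi\phi')_m=\sum_j\binom mj\phi_j\phi'_{m-j}$. For $a\in\NN^5$ write $\ff^a=e^{a_2t}u_a$, so that $u_a\in L$. Define an $L$-linear map $J:L[X_1,\dots,X_5]\to{\cal H}$ by
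\[J(X^a)_m=(\partial+a_2)^mu_a=e^{-a_2t}\partial^m\ff^a.\]
By Leibniz's rule, $J$ is a homomorphism of algebras.

Let $\|Q\|$ be the largest absolute value of a coefficient of $Q\in L[X]$. If $Q$ is supported in a box $B$, and $n=b_1b_3b_4b_5$, then (\ref{der}) gives
\begin{equation}\label{upper}
|J(Q)_m|\le\omega^{n+\ell}\|Q\|,
\end{equation}
and
\begin{equation}\label{decay}
|J(Q)_m|\le\omega^{n+\ell-m/2}\|Q\|\qquad\mbox{if $Q$ does not involve $X_2$.}
\end{equation}
For the monomials $X^a$, (\ref{upper}) also holds with $|\cdot|'$.

\subsection{Separating the exponentials.}

Say that $\ell$ is {\em good} for a box $B$ if
\[|w_{B+B}|_v\ge\omega^{-C_0|B|^2}.\]
The constant $C_0$ will be fixed in \S\ref{secproof}, from Lemma \ref{height} alone. The constants below may depend on it.

\begin{Lemma}\label{point}
Let $\ell$ be good for $B$, and let $Q\in L[X]$ be supported in $B$. There is $m\le C(|B|+\ell)$ with $|J(Q)_m|\ge\omega^{-C(|B|+\ell)}\|Q\|$.
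\end{Lemma}

\pf We may assume that $\|Q\|=1$. The polynomials $QX^a$, $a\in B$, have linearly independent reductions over the residue field of $L$. Complete them by monomials to a basis $(Q_\nu)$ of the polynomials supported in $B+B$, with determinant of absolute value $1$. Put $M=|B+B|\le32|B|$. By Lemma \ref{height},
\[\bigl|\det(J(Q_\nu)_m)_{m<M}\bigr|\ge|w_{B+B}|_v\,\rho^{\ord W_{B+B}}\ge\omega^{-C|B|^2}.\]
The norm $\|\phi\|_*=\max|\phi_m|\omega^{-m}$ is submultiplicative. By (\ref{upper}), the same determinant is at most
\[\omega^{M^2+M(M+\ell)}\|J(Q)\|_*^{|B|}.\]
Hence $\|J(Q)\|_*\ge\omega^{-C(|B|+\ell)}$. By (\ref{upper}) again, this norm is attained at an index $m\le C(|B|+\ell)$.\eop

In the next lemma, the lower bound does not depend on the degree in $X_2$. This is the source of the gain in Theorem \ref{main}.

\begin{Lemma}\label{sep}
Let $B$ be a box with $b=b_2\le\ell$. Put $B^0=\{a\in B:a_2=0\}$ and $n=|B^0|$, and suppose that $\ell$ is good for $B^0$. For $Q\in L[X]$ supported in $B$, there is $m\le Cb(n+\ell)$ with
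\begin{equation}\label{sepineq}
|J(Q)_m|\ge\omega^{-C(n+\ell)}\|Q\|.
\end{equation}
\end{Lemma}

\pf Write $Q=\sum_{i<b}X_2^iQ_i$, and assume that $\|Q\|=\|Q_j\|=1$. Lemma \ref{point} gives $s\le C(n+\ell)$ with $|J(Q_j)_s|\ge\omega^{-C(n+\ell)}$. By (\ref{decay}), there is an integer $M$ with $s<M\le C(n+\ell)$ such that $|J(Q_i)_m|<|J(Q_j)_s|$ for all $i$ and all $m\ge M$.

The integers $0,\dots,b-1$ are distinct modulo $\ell$. So there is $p=\sum p_mT^m\in\ZZ_\ell[T]$, of degree less than $bM$, with
\[p(T+j)\equiv T^s,\qquad p(T+i)\equiv0\quad(i\ne j)\pmod{T^M}.\]
Put $\langle p,\phi\rangle=\sum p_m\phi_m$. From the definition of $J$,
\[\langle p,J(Q)\rangle=\sum_{i<b}\langle p(T+i),J(Q_i)\rangle.\]
The right side is $J(Q_j)_s$ plus strictly smaller terms. Hence $|J(Q)_m|\ge|J(Q_j)_s|$ for some $m<bM$.\eop

\subsection{Leading indices.}

Let $0<\theta<1$, with $\theta\notin\QQ(\sqrt2)$. Write $\overline m\in[0,\ell)$ for the residue of $m$ modulo $\ell$, and put
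\[\|\phi\|_\theta=\max_m|\phi_m|\,\omega^{-\theta m-\overline m}.\]
A non-zero term $cx^j$ of $\phi_m$ thus has {\em size} $|c|_v\rho^{j/k}\omega^{-\theta m-\overline m}$. As $1,\sqrt2,\theta$ are linearly independent over $\QQ$, the size determines $m$ and $j$. So a non-zero $\phi$ has a single term of largest size. We call the corresponding pair $(m,j\bmod k)$ its {\em leading index}. Multiplication by $L_0^\times$ does not change it.

If $\overline m+\overline{m'}\ge\ell$, then $\binom{m+m'}m$ is divisible by $\ell=\omega^\ell$. Hence $\|\cdot\|_\theta$ is submultiplicative. If $\overline m+m'<\ell$, this binomial coefficient is a unit. We obtain the following {\em product rule}: if $\phi,\phi'$ have leading indices $(m,i)$, $(m',i')$ with $\overline m+m'<\ell$, then $\phi\phi'$ has leading index $(m+m',i+i')$.

For an index $s=(m,i)$, with $0\le i<k$, define $\phi_s\in L_0$ by $\phi_m=\sum_ix^i\phi_{(m,i)}$. For a finite set $A\subset\NN^5$, let ${\cal V}(A)$ be the $L_0$-span of the $J(X^a)$, $a\in A$. Let $S_\theta(A)$ be the set of leading indices of its non-zero elements.

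\begin{Lemma}\label{dual}
We have $|S_\theta(A)|=|A|$. For each $s\in S_\theta(A)$ there is $Q_s\in L_0[X]$, supported in $A$, such that $\|J(Q_s)\|_\theta\le1$ and $J(Q_s)_{s'}=\delta_{ss'}$ for all $s'\in S_\theta(A)$.
\end{Lemma}

\pf Put $\pi(m,i)=\rho^{i/k}\omega^{-\theta m-\overline m}$, so that $\|\phi\|_\theta=\max|\phi_s|\pi(s)$. For a set $S$ of $|A|$ indices let $\Delta_S=\det(J(X^a)_s)_{s\in S,a\in A}$. The Wronskian of the $\ff^a$ is not zero, so some $\Delta_S$ is not zero. The entries are bounded and $\pi(s)\to0$. We can therefore choose $S$ to maximize $|\Delta_S|\prod_{s\in S}\pi(s)$.

Define $Q_s$, for $s\in S$, by $J(Q_s)_{s'}=\delta_{ss'}$ on $S$. By Cramer's rule and maximality, $\|J(Q_s)\|_\theta=\pi(s)\le1$. So $J(Q_s)$ has leading index $s$. In an $L_0$-linear combination of the $J(Q_s)$ the non-zero summands have distinct norms, and the leading index lies in $S$. Thus $S=S_\theta(A)$.\eop

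\begin{Lemma}\label{closed}
Let $(m,i)\in S_\theta(A)$. If $\ell\nmid m$, then $(m-1,i)\in S_\theta(A)$. If $m\ge\ell$, then $(m-\ell,i)\in S_\theta(A)$.
\end{Lemma}

\pf Let $\partial$ act termwise on ${\cal H}$, and let $(T\phi)_m=\phi_{m+1}$. These operators commute. The space ${\cal V}(A)$ is stable under $\nabla=T-\partial$, because
\[\nabla(uJ(X^a))=(a_2u-\partial u)J(X^a)\qquad(u\in L_0).\]
Let $\phi\in{\cal V}(A)$ have leading index $(m,i)$.

The operator $T$ multiplies sizes by at most $\omega^{1+\theta}$, with equality for the terms of $\phi_m$ if $\ell\nmid m$. The operator $\partial$ has norm less than $\omega$. So if $\ell\nmid m$, then $\nabla\phi$ has leading index $(m-1,i)$.

The operator $T^\ell$ multiplies the size of each term that it does not kill by exactly $\omega^{\theta\ell}$. For $0<j<\ell$, the operator $\binom\ell jT^{\ell-j}\partial^j$ has norm at most
\[\omega^{-\ell+(1+\theta)(\ell-j)+j}<\omega^{\theta\ell},\]
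and $\partial^\ell$ has norm at most $\ell^{-1}\rho^{-\ell}<1$. So if $m\ge\ell$, then $\nabla^\ell\phi$ has leading index $(m-\ell,i)$.\eop

\begin{Proposition}\label{key}
Let $A,G\subset\NN^5$ be finite. Suppose that $(\ell-1,i')\in S_\theta(G)$ for $k'$ classes $i'$ modulo $k$. Then every $(m,i)\in S_\theta(A)$ satisfies
\[k'(m+1)\le|A+G|.\]
\end{Proposition}

\pf By Lemma \ref{closed}, $(m-\overline m,i)\in S_\theta(A)$. Put $m_1=m-\overline m+\ell-1\ge m$. By the product rule, $(m_1,i+i')\in S_\theta(A+G)$ for each of the $k'$ classes. As $\overline{m_1}=\ell-1$, Lemma \ref{closed} shows that $S_\theta(A+G)$ contains $(m',i+i')$ for all $m'\le m_1$. We conclude by Lemma \ref{dual}.\eop

\subsection{Two families of multipliers.}

\begin{Lemma}\label{crude}
In Lemma \ref{sep}, suppose that $Q\in L_0[X]$. Then (\ref{sepineq}) also holds, with another constant, for some $m<2\ell n$.
\end{Lemma}

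\pf Take $2/\ell<\theta<3/\ell$. Since $b\le\ell$, Lemma \ref{sep} gives $\|J(Q)\|_\theta\ge\omega^{-C(n+\ell)}\|Q\|$. So (\ref{sepineq}) holds at the leading index $(m,i)$ of $J(Q)$.

The sequence $J(X_2-1)=(0,1,1,\dots)$ has leading index $(1,0)$, because $\theta\ell>1+\theta$. Hence $J((X_2-1)^{\ell-1})$ has leading index $(\ell-1,0)$. Proposition \ref{key} gives $m<(b+\ell-1)n$.\eop

\begin{Lemma}\label{mult}
Let $G_0$ be a box with $|G_0|\ge\ell$, for which $\ell$ is good. Suppose that $\theta\ell$ exceeds a suitable constant. There is an integer $r\le C/\theta$ such that the box
\[G=\underbrace{G_0+\dots+G_0}_{r}+\bigl(\{0\}^2\times\{0,\dots,k-1\}^3\bigr)\]
satisfies $(\ell-1,i)\in S_\theta(G)$ for every $i$ modulo $k$.
\end{Lemma}

\pf By Lemma \ref{point}, $\|J(Q)\|_\theta\ge\omega^{-C|G_0|}\|Q\|$ for $Q$ supported in $G_0$. By (\ref{upper}), every $(m,i)\in S_\theta(G_0)$ then has $m\le C|G_0|/\theta$. So each residue class of $m$ modulo $\ell$ accounts for at most $C|G_0|/(\theta\ell)$ of the $|G_0|$ leading indices. At least $c\theta\ell$ classes must occur, and one of the indices has $s=\overline m\ge c\theta\ell/2$.

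By Lemma \ref{closed}, each integer in $[0,s]$ is the first coordinate of an element of $S_\theta(G_0)$. Write $\ell-1$ as a sum of $r=\lceil(\ell-1)/s\rceil$ such integers. The product rule gives a leading index $(\ell-1,i)$ for the $r$-fold sum of $G_0$. This suffices if $k=1$.

If $k>1$, let $\psi$ be as in (\ref{psi}). The sequence $(\partial^m\psi)_m$ is the image under $J$ of a difference of two of $X_3,X_4,X_5$. By (\ref{der}), we have $|\partial^m\psi|\,\omega^{-\overline m}\le\omega^{-m/2}|\psi|$. So its leading index is $(0,g\bmod k)$. As $g$ is prime to $k$, multiplication by its powers of exponent less than $k$ yields every class $i$.\eop

\section{Proof of Theorem \ref{main}.}\label{sec4}

\subsection{Proof of Proposition \ref{lower}.}\label{secproof}

By Proposition \ref{unif}, we may assume that $\eta$ is smaller than any given constant. Let $B$ be the box with sides $b_i=2(d_i+1)$, and put
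\[b=b_2,\qquad n=b_1b_3b_4b_5,\qquad\sigma=n^{1/20}.\]
Then $bn=32D$ and $b\le n^4$. Also $1/b\le\eta$ and $1/\sigma\le\eta$. Let $G_0$ be the box with sides $\lceil b_i/\sigma^3\rceil$, so that
\[b\sigma^5\le|G_0|\le n^5.\]

\noindent{\bf (1) Choice of the prime.} Put $Z=\max(b,\sigma^3)$. By Mertens' theorem for arithmetic progressions,
\[\sum_{\ell\in{\cal P},\ Z\le\ell\le Z\sigma}\frac{\log\ell}{\ell}\ge c\log n.\]
By Lemma \ref{height}, the sum of $(\log\ell)/\ell$ over the primes which fail to be good for $B^0$ or for $G_0$ is at most $(C/C_0)\log n$. Here $c$ and $C$ do not involve $C_0$. We fix $C_0>C/c$, and obtain a prime $\ell\in{\cal P}\cap[Z,Z\sigma]$ which is good for both boxes. It satisfies
\[b\le\ell\le b\sigma^4\le|G_0|,\qquad n+\ell\le C\eta D.\]
Choose $\theta\notin\QQ(\sqrt2)$ with $\sigma^{-2}<\theta<2\sigma^{-2}$. Then $\theta\ell\ge\sigma$ is large.

\medskip
\noindent{\bf (2) The leading indices.} Put $\varepsilon=\eta^{1/6}$. Let $H$ be the box with sides $\lceil\varepsilon(d_i+1)\rceil$, and let $A=A_0+H\subset B$. Let $G$ be given by Lemma \ref{mult}. Its elements have $i$-th coordinate at most $C\eta b_i$. Adding a segment $\{0,\dots,j\}$ in one coordinate direction to a lower set increases its cardinality by $j$ times that of its projection along this direction. Therefore $M=|A|$ and $R=|A+G|$ satisfy
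\begin{equation}\label{sizes}
|H|\ge\varepsilon^5D,\qquad M\le|A_0|+C\varepsilon D,\qquad R-M\le C\eta D.
\end{equation}
Put $S=S_\theta(A)$. By Proposition \ref{key} with $k'=k$, the $M$ distinct integers $km+i$, for $(m,i)\in S$, are less than $R$. Hence
\begin{equation}\label{sumS}
\sum_{(m,i)\in S}(km+i)\le\binom M2+M(R-M)\le\binom M2+C\eta D^2.
\end{equation}

\noindent{\bf (3) The determinant has small order.} Let $Q\in L_0[X]$ be supported in $B$. We claim that (\ref{sepineq}) holds for some $m\le C\sigma D$. If $\ell\le n$, this follows from Lemma \ref{sep}. If $\ell>n$, then $Z=b$, so $\ell\le b\sigma$, and it follows from Lemma \ref{crude}. Since $\theta\sigma\le2\eta$, we deduce that
\begin{equation}\label{lowerJ}
\|J(Q)\|_\theta\ge\omega^{-C\eta D}\|Q\|.
\end{equation}
Consider
\[\Delta=\det\bigl(J(X^a)_s\bigr)_{s\in S,\,a\in A}\in K((t)).\]
The entries of the inverse matrix are the coefficients of the polynomials $Q_s$ of Lemma \ref{dual}. By (\ref{lowerJ}), their absolute values are at most $\omega^{C\eta D}$. On the other hand, by (\ref{upper}), the entries of the matrix itself have norm at most $\omega^{n+\ell+1}$ at radius $\rho'$. Thus
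\[|\Delta|\ge\omega^{-C\eta D^2},\qquad|\Delta|'\le\omega^{C\eta D^2}.\]
All the exponents in $\Delta$ are at least $\ord\Delta$, so $|\Delta|\le(\rho/\rho')^{\ord\Delta}|\Delta|'$. Since $\rho'/\rho=\omega^{\sqrt2-5/4}$, we obtain
\begin{equation}\label{ordD}
\ord\Delta\le C\eta D^2.
\end{equation}

\noindent{\bf (4) Conclusion.} From here on we work with formal series over $\CC$. Multiply the column $a$ of $\Delta$ by $e^{a_2t}$, which does not change $\ord\Delta$. The entry in row $(m,i)$ becomes the coordinate of $\partial^m\ff^a$ on $x^i$, in the basis $1,x,\dots,x^{k-1}$ of $\CC((x))$ over $\CC((t))$. Now replace the $\ff^a$ by a basis of their span with orders $o_1<\dots<o_M$. The entry in row $(m,i)$ and column $\nu$ has order at least $o_\nu-m-i/k$. By (\ref{sumS}) and (\ref{ordD}),
\begin{equation}\label{weight}
\sum_{\nu=1}^M(ko_\nu-\nu+1)\le C\eta D^2.
\end{equation}

The $ko_\nu$ are increasing integers and $o_1\ge-n$. So each term of this sum is at least $-kn$. The functions $F\ff^a$, $a\in H$, span a subspace of dimension $|H|$ in which all orders are at least $\ord F-n$. Hence at least $|H|$ terms are at least $k\ord F-kn-M$. By (\ref{weight}),
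\[|H|\,(k\ord F-M)\le C\eta D^2+knM\le C\eta D^2.\]
With (\ref{sizes}), this gives
\[k\ord F\le|A_0|+C\varepsilon D+C\eta\varepsilon^{-5}D\le|A_0|+C\eta^{1/6}D.\]
This proves Proposition \ref{lower}.\eop

\subsection{The case of a very large degree in $e^t$.}

\begin{Proposition}\label{large}
Assume {\rm (U)} and $k=1$. Put $b=d_2+1$ and $n=D/b$. If $b$ is large enough and $n<b^{1/4}$, then $\ord F<(1+2b^{-1/3})D$.
\end{Proposition}

\pf Let $B^0$ be the box with sides $d_1+1,1,d_3+1,d_4+1,d_5+1$. For a fixed modulus, the prime number theorem in arithmetic progressions holds in the intervals $[X,X+X^{2/3}]$ (see for instance \cite{PPS}). So ${\cal P}$ has at least $c\,b^{2/3}/\log b$ elements $\ell$ with
\[b+\tfrac12b^{2/3}\le\ell\le b+2b^{2/3}.\]
By Lemma \ref{height}, only $O(b^{1/2})$ of them have $|w_{B^0}|_v\ne1$. Choose one of the others; it is unramified in $K$.

Suppose that $\ord F\ge\ell n$. These conditions on $P$ are linear over $K$. So we may take the coefficients of $P$ in $K$, all $v$-integral and one of them a unit. Write
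\[t^nF=\sum_{a\in B^0}E_aU_a,\qquad U_a=t^n\ff^a\in K[[t]],\]
where the $E_a$ are polynomials in $e^t$ of degree less than $b$.

We work in the differential ring of series $\sum c_mt^m/m!$ with $v$-integral $c_m$, and reduce it modulo $\ell$. In the reduction, the order is the least $m$ with $c_m\ne0$. The order of a product is at least the sum of the orders, with equality if that sum is less than $\ell$.

By Lemma \ref{lemadm}, the coefficients of $U_a$ satisfy $|c_m|_v\le\ell^{-\lfloor m/\ell\rfloor+cm/\ell^2}$. As $|K_v^\times|=\ell^\ZZ$, they are integral for $m<\ell$ and divisible by $\ell$ for $m\ge\ell$. Modulo $\ell$, the operator $\partial^\ell$ is thus a derivation which kills the $U_a$. By Fermat's theorem it acts as $\partial$ on polynomials in $e^t$. Consequently, for $m<n$, the series
\[\partial^{\ell m}(t^nF)\equiv\sum_a(\partial^mE_a)U_a\]
has order at least $\ell$ modulo $\ell$. The identity
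\[E\,\partial^mU=\sum_{j=0}^m(-1)^j\binom mj\partial^{m-j}\bigl((\partial^jE)U\bigr)\]
shows that $\sum_aE_a\partial^mU_a$ has order greater than $\ell-n$ modulo $\ell$, for all $m<n$. By Cramer's rule, so does each $WE_a$, where $W=t^{n^2}W_{B^0}$ is the Wronskian of the $U_a$.

But $W$ has order at most $Cn^2$ modulo $\ell$, by Lemma \ref{height} and the choice of $\ell$. Some $E_a$ has order less than $b$ modulo $\ell$, as one sees by expanding it in powers of $e^t-1$. Since $b+Cn^2<\ell-n$ for large $b$, this is a contradiction. Hence $\ord F<\ell n\le(b+2b^{2/3})n$.\eop

\subsection{End of the proof.}

Let $k=1$. If $n_0\ge(d_2+1)^{1/4}$, we apply Proposition \ref{lower} with $A_0$ the whole box. Then $|A_0|=D$ and $\eta\le2(d_2+1)^{-1/80}$, which gives (a). Otherwise (a) follows from Proposition \ref{large} when $d_2$ is large, and from Proposition \ref{unif} when $d_2$ is bounded.

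For (b), take all the $d_i$ equal to $N$, and let $A_0$ be the set of exponents of total degree at most $N$. Then $|A_0|=\binom{N+5}5$ and $\eta\le CN^{-1/5}$. If $P$ does not involve $X_1$, take $d_1=0$ instead. Then $|A_0|=\binom{N+4}4$ and $\eta\le CN^{-3/20}$. In both cases $\eta^{1/6}\le CN^{-1/40}$, and Proposition \ref{lower} gives the required bound. Theorem \ref{main} is proved.\eop

\end{document}
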